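\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}\,}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Noise Stability of Weighted Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peres (2004) proved that noise of rate $\eps$ changes a weighted majority of unbiased bits with probability $O(\sqrt\eps)$. He asked whether his asymptotic constant $\sqrt{2/\pi}$ can be lowered to $2/\pi$, the value for simple majority. We show that it can. In fact, for all $\eps$ below an absolute constant, and also for $\eps=1/4$, the supremum of this probability over weighted majorities without ties is exactly $\frac1\pi\arccos(1-2\eps)$. On the whole range $\eps\le1/2$ we prove the bound $\sqrt{\eps/2}$, whose constant is optimal.
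\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be uniform on $\{-1,1\}^n$, and let $N_\eps(X)$ be obtained by reversing the signs of its coordinates independently with probability $\eps\le 1/2$. For nonzero weights $w_i$ and a threshold $t$, put $f(x)=\sgn(w\cdot x-t)$, where $\sgn 0=0$, and
\[
p_\eps(n,w,t)=\P\bigl(f(X)\ne f(N_\eps(X))\bigr),\qquad
p_\eps^*=\limsup_{n\to\infty}\sup_{w,t}p_\eps(n,w,t).
\]
Call $f$ \emph{tie-free} if it does not vanish on the cube. Improving a bound of Benjamini, Kalai and Schramm \cite{BKS}, Peres \cite{Pe} showed that $p_\eps(n,w,t)\le2\sqrt\eps$ and that $p_\eps^*\le(\sqrt{2/\pi}+o(1))\sqrt\eps$ as $\eps\to0$. In the other direction, Sheppard's formula for simple majority (see \cite{Pe}) gives
\begin{equation}\label{shep}
p_\eps^*\ge\frac1\pi\arccos(1-2\eps)=\frac2\pi\arcsin\sqrt\eps .
\end{equation}
Peres asked whether $p_\eps^*/\sqrt\eps\to2/\pi$. We prove that for small $\eps$ there is equality in \eqref{shep}.

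\begin{theorem}\label{main}
There is an absolute constant $\eps_0>0$ with the following property. If $0<\eps\le\eps_0$ or $\eps=1/4$, then every tie-free weighted majority, in any number of variables, satisfies
\begin{equation}\label{exact}
p_\eps(n,w,t)\le\frac1\pi\arccos(1-2\eps).
\end{equation}
For these $\eps$ we have $p_\eps^*=\frac1\pi\arccos(1-2\eps)$.
\end{theorem}

The method also gives explicit estimates.

\begin{theorem}\label{second}
Every tie-free weighted majority $f$ satisfies
\begin{align}
p_\eps(n,w,t)&\le\sqrt{\eps/2} &&(0<\eps\le1/2),\label{root}\\
p_\eps(n,w,t)&\le\tfrac2\pi\,\eps^{1/2}+\bigl(1-\tfrac2\pi\bigr)\eps^{3/2} &&(0<\eps\le1/25),\label{expl}
\end{align}
and the same bounds hold for $p^*_\eps$. Moreover,
\begin{equation}\label{chow}
\bigl(\E f(X)\bigr)^2+\sum_{i=1}^n\bigl(\E X_if(X)\bigr)^2\ge\frac59 .
\end{equation}
\end{theorem}

The constant in \eqref{root} is optimal, since equality holds at $\eps=1/2$ when $t=0$. If ties are allowed, then \eqref{exact}--\eqref{expl} remain true after adding the term
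\begin{equation}\label{tie}
[1-(1-\eps)^n]\binom n{\lfloor n/2\rfloor}2^{-n},
\end{equation}
which also appears in \cite{Pe}.

It was conjectured in \cite{BKS} that simple majority is the least stable weighted majority for each odd $n$. This is false for $n\ge5$ \cite{Go,Ja,BS}. The corrected conjecture, stated by Gopi \cite{Go} and by Kamath, Kumar and Manurangsi \cite{KKM}, is that \eqref{exact} holds for all $\eps\le1/2$. The closest earlier result is in \cite{KKM}: among unbiased weighted majorities of an odd number $n$ of bits, simple majority is extremal when $\eps<(4-o(1))/n^2$. The range in Theorem~\ref{main} does not depend on $n$. We do not prove the conjecture for all $\eps$.

As $\eps\to1/2$, the conjecture would give \eqref{chow} with $2/\pi$ in place of $5/9$. The previous lower bounds were $1/2$ \cite{GL}, then $1/2+c$ \cite{DDS}, and most recently $0.55100929$ \cite{FW}.

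\section{Proof of Theorem \ref{main} for $\eps=1/4$}

We begin with two standard reductions, valid for every $\eps$. Let $f_+$ and $f_-$ be the tie-free weighted majorities obtained from $f$ by resolving all ties as $+1$ and as $-1$. The probability that noise changes $f$ is the average of the corresponding probabilities for $f_\pm$, plus $\P(f(X)=0,\ f(N_\eps(X))\ne0)$. The last term is at most \eqref{tie}, by the inequality $\P(w\cdot X=t)\le\binom n{\lfloor n/2\rfloor}2^{-n}$ of Erd\H os \cite{Er}. Also, a tie-free function is unchanged by adding variables with tiny weights. Hence $p_\eps^*$ is the supremum of $p_\eps(n,w,t)$ over tie-free functions in all dimensions.

For tie-free $f$ with Fourier--Walsh coefficients $\hat f(S)$,
\begin{equation}\label{fourier}
1-2p_\eps(n,w,t)=\sum_S(1-2\eps)^{|S|}\hat f(S)^2 .
\end{equation}
Replacing $f(x)$ by $x_0f(x_0x)=\sgn(w\cdot x-tx_0)$ moves each coefficient with $|S|$ even to $S\cup\{0\}$. This cannot decrease $p_\eps$, and it preserves the left side of \eqref{chow}. So it suffices to treat tie-free functions with threshold $0$.

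\medskip

For $0<s\le1$, let $Z$ be obtained from $X$ by keeping each coordinate independently with probability $s$ and replacing the others by $0$. Let $L_s$ be the space of functions of $Z$. Call $g\in L_s$ \emph{admissible} if it is odd and takes values in $[-1,1]$. Put
\[
\eta_i=Z_i/\sqrt s,\qquad \chi_i=(Z_i^2-s)/\sqrt{s(1-s)},
\]
omitting $\chi_i$ when $s=1$. The products $\eta_S\chi_T=\prod_{i\in S}\eta_i\prod_{i\in T}\chi_i$, over disjoint $S$ and $T$, form an orthonormal basis of $L_s$. Denote the coefficients of $g$ by $\hat g(S,T)$. If $g$ is odd, they vanish for even $|S|$. We write $\hat g$ for the sequence $\hat g(S)=\hat g(S,\emptyset)$, and define
\[
\la u,v\ra_r=\sum_Sr^{|S|}u(S)v(S),\quad \|u\|_r^2=\la u,u\ra_r,\quad
\|g\|_*^2=\sum_{S,T}\frac{\hat g(S,T)^2}{2^{|S|}3^{|T|}} .
\]
Since $\E[\prod_{i\in S}X_i\mid Z]=s^{|S|/2}\eta_S$, we have $\E f(X)g(Z)=\la\hat f,\hat g\ra_{\sqrt s}$.

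\begin{lemma}\label{mid}
If $s\le1/2$ and $f\in L_1$, $g\in L_s$ are admissible, then
\[
2\la\hat f,\hat g\ra_{\sqrt s}+\|\hat f\|_{1-2s}^2\le1 .
\]
Equality holds if $f(x)=\sgn(w\cdot x)$ is tie-free and $g(z)=\sgn(w\cdot z)$. In that case $p_s(n,w,0)=\la\hat f,\hat g\ra_{\sqrt s}$.
\end{lemma}

\begin{proof}
Let $X'=2Z-X$. Then $(X',Z)$ has the law of $(X,Z)$, and $(X,-X')$ has the law of $(X,N_s(X))$. Take expectations in
\[
g(Z)\bigl(f(X)+f(X')\bigr)\le|f(X)+f(X')|\le1+f(X)f(X').
\]
In the case of weighted majority, all three terms vanish if $f(X)\ne f(X')$. Otherwise they all equal $2$, because $Z$ is the midpoint of $X$ and $X'$. The last assertion follows from \eqref{fourier}.
\end{proof}

\begin{lemma}\label{tri}
If $s\le1/4$ and $g\in L_s$ is admissible, then $\|\hat g\|_{1/2}^2\le\|g\|_*^2\le1/3$.
\end{lemma}

\begin{proof}
Independently for each $i$, let $(Z_i,Z_i',Z_i'')$ be a uniformly random permutation of $(1,-1,0)$ with probability $3s/2$, and $(0,0,0)$ otherwise. Each of the three vectors has the law of $Z$, and
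\[
\E\eta_i\eta_i'=-\frac12,\qquad \E\eta_i\chi_i'=0,\qquad
\lambda:=\E\chi_i\chi_i'=\frac{1/2-s}{1-s}\ge\frac13 .
\]
On $[-1,1]^3$ we have $xy+yz+zx\ge-1$, as one checks at the vertices. By exchangeability and the oddness of $g$,
\[
-\frac13\le\E g(Z)g(Z')=-\sum_{S,T}2^{-|S|}\lambda^{|T|}\hat g(S,T)^2\le-\|g\|_*^2.\qedhere
\]
\end{proof}

At $s=1/4$ both $\sqrt s$ and $1-2s$ equal $1/2$. By Cauchy--Schwarz and the two lemmas, $h=\la\hat f,\hat g\ra_{1/2}$ satisfies
\[
h^2\le\|\hat f\|_{1/2}^2\,\|\hat g\|_{1/2}^2\le(1-2h)/3 .
\]
Thus $h\le1/3$, which is \eqref{exact} for $\eps=1/4$. \qed

\section{Proof of Theorem \ref{second}}

Let $\mu=\sqrt{2/\pi}$. Given a unit vector $a\in\mathbb R^n$, let $Y_s=\sum_ia_i\eta_i\in L_s$, and put
\[
\varphi_s(t)=\E e^{itY_s}=\prod_j\Bigl(1-s+s\cos\frac{a_jt}{\sqrt s}\Bigr),\qquad
\Delta_s=\frac2\pi\int_0^\infty\frac{|\varphi_s(t)-e^{-t^2/2}|}{t^2}\,dt .
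\]
The formula $|y|=\frac2\pi\int_0^\infty(1-\cos ty)t^{-2}dt$ shows that $\bigl|\E|Y_s|-\mu\bigr|\le\Delta_s$.

The function $x-3\sin x/(2+\cos x)$ has derivative $(1-\cos x)^2/(2+\cos x)^2$. So for $x\ge0$ and $s\le1/3$ we have $\sin x\le x(1-s+s\cos x)$, and integration gives $1-s+s\cos x\ge e^{-sx^2/2}$. Consequently
\begin{equation}\label{lazy}
\E|Y_s|=\mu-\Delta_s\qquad(s\le1/3).
\end{equation}
The next lemma shows that for small $s$ this deficit outweighs any excess of $\E|Y_1|$ over $\mu$. We will use the inequality
\begin{equation}\label{sine}
\sin^2x\le x^2/(1+x^2/3),
\end{equation}
which is trivial for $x^2\ge3/2$ and otherwise follows from $\sin^2x\le x^2-x^4/3+2x^6/45$. From now on $c$, $C$ and the constants implicit in $O(\cdot)$ are positive and absolute.

\begin{lemma}\label{comp}
If $\eps\le1/25$, then $\Delta_1\le\frac{100}{101}\Delta_\eps$ and $\Delta_{1/4}\le C\Delta_\eps$.
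\end{lemma}

\begin{proof}
Let $k$ be the largest integer with $\gamma:=2k\sqrt\eps\le4/5$. Then $k\ge2$ and $\gamma>1/2$. Define
\[
B(\theta)=1-\frac{\gamma^2\sin^2k\theta}{2k^2},\quad
H(\theta)=\frac{B(\theta)-e^{-\gamma^2\theta^2/2}}{\gamma},\quad
Q(\theta)=e^{-\theta^2/2}-\cos\theta,
\]
so that $\varphi_\eps(\gamma t)=\prod_jB(a_jt)$. We claim that
\begin{equation}\label{oned}
H(\theta)\ge1.01\,|Q(\theta)|\qquad\text{and}\qquad H(\theta)\ge\tfrac18\min(\theta^4,1).
\end{equation}
These functions are even. For $0\le\theta\le1$ we have $|Q(\theta)|\le\theta^4/8$, while \eqref{sine} gives
\[
H(\theta)\ge\gamma\Bigl(\frac{\theta^2}2-\frac{\gamma^2\theta^4}8-\frac{\theta^2/2}{1+4\theta^2/3}\Bigr)
\ge\gamma\Bigl(\frac27-\frac{\gamma^2}8\Bigr)\theta^4\ge0.127\,\theta^4 .
\]
Now let $\theta\ge1$. As a function of $\gamma>0$, the ratio $(1-e^{-\gamma^2\theta^2/2})/\gamma$ first increases and then decreases. Therefore
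\[
H(\theta)\ge H_0(\theta):=\min\Bigl\{2(1-e^{-\theta^2/8}),\ \tfrac54(1-e^{-8\theta^2/25})\Bigr\}-\tfrac1{10},
\]
and $H_0$ is increasing. On $[1,2.8]$ the function $Q$ is positive and increasing. Indeed $Q(1)>0$, and $Q'(\theta)=\sin\theta-\theta e^{-\theta^2/2}$ exceeds $0.84-0.61$ on $[1,2]$ and $0.33-0.28$ on $[2,2.8]$. So \eqref{oned} on $[1,2.8]$ follows from the table
\[\small
\begin{array}{c|ccccccccc}
\theta&1&1.2&1.4&1.6&1.8&2&2.2&2.4&2.6\\\hline
H_0(\theta)\ge&.135&.229&.334&.447&.566&.686&.807&.926&1.006\\
Q(\theta+0.2)\le&.125&.206&.308&.426&.552&.678&.794&.891&.963
\end{array}
\]
For $\theta\ge2.8$ we have $H_0(\theta)\ge1.048$ and $|Q(\theta)|\le1.02$. This proves \eqref{oned}.

Suppose that a function $A$ satisfies $|A|\le B$ and $|A(\theta)-e^{-\theta^2/2}|\le\Lambda H(\theta)$. Telescoping twice and using $\gamma\le1$, we get
\begin{align*}
\Bigl|\prod_jA(a_jt)-e^{-t^2/2}\Bigr|
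&\le\Lambda\sum_jH(a_jt)\prod_{l<j}B(a_lt)\prod_{l>j}e^{-\gamma^2a_l^2t^2/2}\\
&=\frac\Lambda\gamma\bigl(\varphi_\eps(\gamma t)-e^{-\gamma^2t^2/2}\bigr).
\end{align*}
The integral of the right side against $\frac2\pi t^{-2}dt$ is $\Lambda\Delta_\eps$. Since $|\sin k\theta|\le k|\sin\theta|$, we have $|\cos\theta|\le1-\frac12\sin^2\theta\le B(\theta)$. By \eqref{oned} we may thus take $A=\cos\theta$ with $\Lambda=100/101$, or $A=1-\frac12\sin^2\theta$ with $\Lambda=C$. The corresponding products are $\varphi_1$ and $\varphi_{1/4}$.
\end{proof}

Let $f\in L_1$ and $g\in L_\eps$ be admissible, and put $\rho=\sqrt\eps$ and $h=\la\hat f,\hat g\ra_\rho$. Let $b_i=\hat f(\{i\})$ and $d_i=\hat g(\{i\})$. Choose the unit vector $a$ so that $b=|b|a$. The sets with $|S|\ge3$ contribute at most $\rho^3\sqrt{(1-|b|^2)(1-|d|^2)}\le\rho^3(1-|b||d|)$ to $h$. Hence
\begin{equation}\label{lin}
h\le\rho\,(b\cdot d)+\rho^3(1-b\cdot d),\qquad b\cdot d=\E[fY_1]\;\E[gY_\eps].
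\end{equation}
If $\eps\le1/25$, then \eqref{lazy} and Lemma~\ref{comp} give $b\cdot d\le(\mu+\Delta_\eps)(\mu-\Delta_\eps)\le2/\pi$. By Lemma~\ref{mid} this proves \eqref{expl}, which implies \eqref{root} in this range.

For the rest of the section let $f,g$ be as in the equality case of Lemma~\ref{mid}. Put $r=1-2\eps$, so that $\|\hat f\|_r^2=1-2h$.

Suppose that $1/25\le\eps\le1/8$. Applying \eqref{lazy} in the direction of $d$ gives $|d|^2\le2/\pi$. By Cauchy--Schwarz,
\[
h^2\le\|\hat f\|_r^2\,\|\hat g\|_{\eps/r}^2\le(1-2h)\frac\eps r\Bigl(\frac2\pi+\Bigl(1-\frac2\pi\Bigr)\frac{\eps^2}{r^2}\Bigr).
\]
Write $u=\sqrt{2\eps}$, so that $r=1-u^2$ and $\eps/r\le2u^2/3$. If $h>u/2$, the last display yields $1+u<4/\pi+u^4/3$. This is impossible, since $u-u^4/3>0.28>4/\pi-1$ for $\sqrt2/5\le u\le1/2$.

For the remaining assertions we use the case $\eps=1/4$ of Theorem~\ref{main}, which says that $\|\hat f\|_{1/2}^2\ge1/3$. It gives $\frac12|b|^2+\frac18(1-|b|^2)\ge\frac13$, and this is \eqref{chow}. To finish \eqref{root}, we need
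\begin{equation}\label{need}
\|\hat f\|_r^2/r\ge1/(1+\sqrt{1-r})\qquad(0<r\le3/4).
\end{equation}
The left side is $\E r^{2J}$, where the nonnegative integer $J$ has law $\P(J=j)=\sum_{|S|=2j+1}\hat f(S)^2$. We know that $\E4^{-J}\ge2/3$, and this settles $r\ge1/2$. For $r\le1/2$, the quantity $r^{2J}$ is a convex function of $4^{-J}$, and $4^{-J}$ avoids the interval $(1/4,1)$. Comparing with the chord gives $r^{2J}\ge r^2+\frac43(1-r^2)(4^{-J}-\frac14)$, whence
\begin{equation}\label{chord}
\|\hat f\|_r^2/r\ge(5+4r^2)/9\qquad(0<r\le1/2).
\end{equation}
For $r\le9/25$ the right side of \eqref{need} is at most $5/9$. For $9/25\le r\le1/2$ it is below $0.6$, while that of \eqref{chord} exceeds $0.6$. \qed

\section{Proof of Theorem \ref{main} for small $\eps$}

We will compare $\hat f$ and $\hat g$ with the Hermite coefficients of a Gaussian half-space. Fix a unit vector $a$, and let $\kappa=\sum_ia_i^4$ and $\alpha(r)=\frac2\pi\arcsin r$. Define
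\[
\sigma_k=\frac2\pi\int_0^\infty e^{-t^2/2}\im\bigl[(it)^k\bigr]\frac{dt}t,\qquad
\xi(S)=\sigma_{|S|}\prod_{j\in S}a_j .
\]
Then $\sigma_{2j}=0$ and $\sigma_{2j+1}=(-1)^j(2j-1)!!\,\mu$, so $\sum_k\sigma_k^2r^k/k!=\alpha(r)$. The number $k!\sum_{|S|=k}\prod_{j\in S}a_j^2$ is the probability that $k$ independent samples from the distribution $(a_j^2)$ are distinct. It lies between $1-\binom k2\kappa$ and $1$, and so
\begin{equation}\label{xi}
\alpha(r)-Cr^3\kappa\le\|\xi\|_r^2\le\alpha(r)\qquad(r\le1/2).
\end{equation}
Let $\Xi=\sum_S\xi(S)\eta_S\in L_s$. For admissible $g\in L_s$ put
\[
\delta(g)=\E\bigl[(1-g\sgn Y_s)\min(|Y_s|,1)\bigr],\qquad D(g)=\|g-\Xi\|_* .
\]
Note that $\|\hat g-\xi\|_{1/2}\le D(g)$, with equality when $s=1$.

\begin{lemma}\label{exp}
Let $0<s\le1$, $0<r\le1/2$, $K=\kappa/s$ and $\beta_r=\mu r/\sqrt{1-r^2}$. For admissible $g\in L_s$,
\[
\la\hat g,\xi\ra_r=\alpha(r)+\beta_r(\E|Y_s|-\mu)-\ell+O\Bigl(r^2\bigl(K+\Delta_s+\sqrt K\,D(g)\bigr)\Bigr),
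\]
where $cr\,\delta(g)\le\ell\le\delta(g)$.
\end{lemma}

\begin{proof}
Write $Y=Y_s$, let $\Phi$ be the standard normal distribution function, and set
\[
\Gamma(y)=2\Phi\Bigl(\frac{ry}{\sqrt{1-r^2}}\Bigr)-1=\frac2\pi\int_0^\infty e^{-(1-r^2)t^2/2}\sin(rty)\frac{dt}t .
\]
Let $\ell=\E[(1-g\sgn Y)|\Gamma(Y)|]$. It obeys the stated bounds because $cr\min(|y|,1)\le|\Gamma(y)|\le\min(|y|,1)$. We have
\[
\la\hat g,\xi\ra_r=\E|\Gamma(Y)|-\ell-\E[gR],\qquad\text{where } R=\Gamma(Y)-\sum_Sr^{|S|}\xi(S)\eta_S .
\]
Define $\|F\|_+^2=\sum_{S,T}3^{|S|+|T|}|\hat F(S,T)|^2$. By Cauchy--Schwarz, $|\E gR|\le|\E\Xi R|+D(g)\|R\|_+$. So the lemma follows from the three estimates below. In proving them we use that a single coordinate $\eta$ has $\E\eta^4=1/s$, and hence for all real $\theta$
\begin{equation}\label{taylor}
|\E\cos\theta\eta-e^{-\theta^2/2}|\le\theta^4/s,\qquad
|\E\eta\sin\theta\eta-\theta e^{-\theta^2/2}|\le|\theta|^3/s .
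\end{equation}

\smallskip
\noindent{\bf (i)} $\E|\Gamma(Y)|=\alpha(r)+\beta_r(\E|Y|-\mu)+O(r^2(K+\Delta_s))$.

On $[0,\infty)$ the function $\nu=-\Gamma''$ is nonnegative and unimodal, with integral $\beta_r$ and maximum $O(r^2)$. Integration by parts shows that $\tilde\nu(t)=\int_0^\infty\nu(u)\cos tu\,du$ is $O(r^2/t)$. Moreover $|\Gamma(y)|=\int_0^\infty\min(|y|,u)\nu(u)\,du$, and
\[
\min(|y|,u)=\frac2\pi\int_0^\infty(1-\cos ty)(1-\cos tu)\frac{dt}{t^2}.
\]
For independent standard normals $G,G'$ we have $\E|\Gamma(G)|=\P(\sqrt{1-r^2}\,|G'|<r|G|)=\alpha(r)$. It follows that
\[
\E|\Gamma(Y)|-\alpha(r)=\frac2\pi\int_0^\infty\bigl(e^{-t^2/2}-\varphi_s(t)\bigr)\bigl(\beta_r-\tilde\nu(t)\bigr)\frac{dt}{t^2}.
\]
The term with $\beta_r$ equals $\beta_r(\E|Y|-\mu)$. In the term with $\tilde\nu$, the range $t\ge1$ contributes $O(r^2\Delta_s)$. The range $t\le1$ contributes $O(r^2K)$, since \eqref{taylor} gives $|\varphi_s(t)-e^{-t^2/2}|\le Kt^4$.

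\smallskip
\noindent{\bf (ii)} $\|R\|_+\le Cr^2\sqrt K$.

Let $P_u=\prod_j(1+iua_j\eta_j)$ and $F_\tau=e^{i\tau Y}-e^{-\tau^2/2}P_\tau$. Then
\begin{equation}\label{rep}
R=\frac2\pi\int_0^\infty e^{-(1-r^2)t^2/2}\im F_{rt}\,\frac{dt}t,\qquad
\Xi=\frac2\pi\int_0^\infty e^{-u^2/2}\im P_u\,\frac{du}u .
\end{equation}
The two terms of $F_\tau$ are products of the factors $U=e^{i\theta\eta}$ and $V=e^{-\theta^2/2}(1+i\theta\eta)$, with $\theta=\tau a_j$. The inner product associated with $\|\cdot\|_+$ is multiplicative over coordinates. In one coordinate it is $\la U,V\ra_+=3\E[U\overline V]-2\,\E U\,\E\overline V$. Thus
\[
\|U\|_+^2=3-2(\E\cos\theta\eta)^2\le1+2\theta^2,\qquad \|V\|_+^2=e^{-\theta^2}(1+3\theta^2),
\]
so $\|U\|_+^2$, $\|V\|_+^2$ and $\la U,V\ra_+$ all have modulus at most $e^{2\theta^2}$. Each of them equals $e^{2\theta^2}(1+O(\theta^4/s))$: this follows from \eqref{taylor} if $|\theta|\le1$, and is trivial otherwise. By telescoping, each of the three products over $j$ equals $e^{2\tau^2}(1+O(K\tau^4))$. Hence $\|F_\tau\|_+^2\le CK\tau^4e^{2\tau^2}$, and
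\[
\|R\|_+\le Cr^2\sqrt K\int_0^\infty te^{-(1-3r^2)t^2/2}\,dt\le Cr^2\sqrt K .
\]

\smallskip
\noindent{\bf (iii)} $|\E\Xi R|\le Cr^3K$.

Let $\tau\ge0$, let $u$ be complex, and put $\omega=ua_j$. The numbers
\[
\E[U(1+i\omega\eta)]=\E\cos\theta\eta-\omega\,\E\eta\sin\theta\eta,\qquad
\E[V(1+i\omega\eta)]=e^{-\theta^2/2}(1-\theta\omega)
\]
have modulus at most $e^{|\theta\omega|}$, and they differ by at most $(\theta^4+|\theta^3\omega|)/s$. Telescoping gives
\[
|\E F_\tau P_u|\le K(\tau^4+\tau^3|u|)e^{\tau|u|}.
\]
For real $u>0$ we have $\im P_u=(P_u-P_{-u})/2i$, and we deduce that
\[
|\E[F_\tau\im P_u]|\le Ku(\tau^3+\tau^4)e^{\tau(1+u)} .
\]
This is immediate for $u\ge1$. For $u<1$ apply Schwarz's lemma to the odd part of the polynomial $u\mapsto\E F_\tau P_u$. Now \eqref{rep} yields
\[
|\E\Xi R|\le Cr^3K\int_0^\infty\!\!\int_0^\infty(t^3+t^4)\exp\Bigl(\frac{t(1+u)}2-\frac{3t^2}8-\frac{u^2}2\Bigr)dt\,du,
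\]
and the integral is finite.
\end{proof}

Let $\eps\le1/25$, and let $f,g,\rho,h,b,d,a$ be as in \eqref{lin}. By Lemma~\ref{mid} it suffices to show that $h\le\alpha(\rho)$ when $\eps$ is small. Suppose that $h>\alpha(\rho)$, and put
\[
\zeta=\Delta_\eps+\delta(f)+\delta(g).
\]

\smallskip
\noindent{\bf Step 1: all error parameters are $O(\zeta)$, and $\zeta=O(\eps)$.}
Since $\alpha(\rho)\ge\mu^2\rho$, \eqref{lin} gives $\E[fY_1]\,\E[gY_\eps]\ge\mu^2-\eps$. The first factor is $|b|$, so both are positive, and their sum is at least $2\sqrt{\mu^2-\eps}\ge2\mu-C\eps$. On the other hand, Lemma~\ref{comp} and \eqref{lazy} give
\[
\E[fY_1]\le\mu+\tfrac{100}{101}\Delta_\eps-\delta(f),\qquad \E[gY_\eps]\le\mu-\Delta_\eps-\delta(g).
\]
Therefore $\zeta\le C\eps$.

For $|v|\le1$, inequality \eqref{sine} implies
\[
1-\eps+\eps\cos\frac v{\sqrt\eps}-e^{-v^2/2}
\ge\frac{v^2}2-\frac{v^4}8-\frac{v^2/2}{1+v^2/(12\eps)}\ge\frac{v^4}{4(12\eps+v^2)} .
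\]
Each factor of $\varphi_\eps(t)$ is at least the corresponding Gaussian factor. So $\varphi_\eps(t)-e^{-t^2/2}$ is at least $e^{-t^2/2}$ times the sum of the differences of the factors. Integrating over $t\le1$ gives $\Delta_\eps\ge c\sum_ja_j^4/(\eps+a_j^2)$. As $\Delta_\eps\le C\eps$, this forces $\max_ja_j^2\le C\eps$, and then $\kappa/\eps\le C\Delta_\eps$. Together with Lemma~\ref{comp}, we obtain
\begin{equation}\label{small}
\kappa/s+\Delta_s\le C\zeta\quad\text{for }s\in\{\eps,\tfrac14,1\},\qquad\text{and}\qquad \zeta\le C\rho^2 .
\end{equation}

\smallskip
\noindent{\bf Step 2: $D(f)^2+D(g)^2\le C\zeta$.}
Let $g_0=\sgn Y_{1/4}\in L_{1/4}$, so that $\delta(g_0)=0$. Since $\alpha(1/2)=1/3$, Lemma~\ref{exp} and \eqref{small} show that each $\psi\in\{f,g,g_0\}$ satisfies
\begin{equation}\label{corr}
\la\hat\psi,\xi\ra_{1/2}\ge\tfrac13-C\bigl(\zeta+\sqrt\zeta\,D(\psi)\bigr).
\end{equation}
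For $\psi=g$ and $\psi=g_0$, Lemma~\ref{tri} and \eqref{xi} now give
\[
D(\psi)^2=\|\psi\|_*^2-2\la\hat\psi,\xi\ra_{1/2}+\|\xi\|_{1/2}^2\le C\bigl(\zeta+\sqrt\zeta\,D(\psi)\bigr),
\]
so $D(\psi)^2\le C\zeta$. Lemma~\ref{tri} does not apply to $f$. However, adding the inequalities of Lemmas~\ref{mid} and~\ref{tri} at $s=1/4$ gives $\|\hat f+\hat g_0\|_{1/2}^2\le4/3$. By \eqref{xi} and \eqref{corr},
\[
\|\hat f+\hat g_0-2\xi\|_{1/2}^2\le\tfrac83-4\la\hat f+\hat g_0,\xi\ra_{1/2}\le C\bigl(\zeta+\sqrt\zeta\,D(f)\bigr).
\]
Since $D(f)\le\|\hat f+\hat g_0-2\xi\|_{1/2}+D(g_0)$, it follows that $D(f)^2\le C\zeta$.

\smallskip
\noindent{\bf Step 3: conclusion.}
Write
\begin{equation}\label{split}
h=\la\hat f,\xi\ra_\rho+\la\hat g,\xi\ra_\rho-\|\xi\|_\rho^2+\la\hat f-\xi,\hat g-\xi\ra_\rho .
\end{equation}
In the last term, the sets with $|S|\ge3$ contribute at most $(2\rho)^3D(f)D(g)\le C\rho^3\zeta$. Because $b$ is parallel to $a$, the singletons contribute exactly
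\[
\rho\,(\E[fY_1]-\mu)(\E[gY_\eps]-\mu).
\]
We have $|y|=\min(|y|,1)\max(|y|,1)$ and $\E Y_\eps^4\le3+\kappa/\eps\le C$. H\"older's inequality therefore gives
\[
|\E[gY_\eps]-\mu|\le\Delta_\eps+\E\bigl[(1-g\sgn Y_\eps)|Y_\eps|\bigr]\le\Delta_\eps+C\delta(g)^{3/4}\le C\zeta^{3/4}.
\]
The same argument bounds $|\E[fY_1]-\mu|$ by $C\zeta^{3/4}$. By \eqref{small}, the singletons contribute at most $C\rho\zeta^{3/2}\le C\rho^2\zeta$.

To the other terms of \eqref{split} apply Lemma~\ref{exp} and \eqref{xi} with $r=\rho$. Using Steps 1 and 2, and then Lemma~\ref{comp}, we get
\begin{align*}
h&\le\alpha(\rho)+\beta_\rho(\Delta_1-\Delta_\eps)-c\rho\bigl(\delta(f)+\delta(g)\bigr)+C\rho^2\zeta\\
&\le\alpha(\rho)-(c'-C\rho)\rho\,\zeta,
\end{align*}
with an absolute constant $c'>0$. For $\rho\le c'/C$ this contradicts $h>\alpha(\rho)$. This proves \eqref{exact}, and \eqref{shep} then determines $p_\eps^*$. \qed

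\medskip

\noindent{\bf Remarks.}

\noindent{\bf 1.} The equality case of Lemma~\ref{mid} is a form of the key identity in \cite{Pe}. Lemma~\ref{tri} is a discrete relative of the proof of special cases of Borell's inequality by the triangle inequality, see \cite{KKO}. The integral formula for $\E|Y_s|$ is the one used by Haagerup \cite{Ha}. Bounding $|b|$ by $\E|Y_1|$ is the idea behind the level-one estimate of \cite{KKMO}, recently sharpened in \cite{Yu}.

\noindent{\bf 2.} Our proofs that $h\le\alpha(\sqrt\eps)$ used only the admissibility of $f$ and $g$. Thus, if each bit is revealed with probability $\eps$, where $\eps\le\eps_0$ or $\eps=1/4$, then every odd $f:\{-1,1\}^n\to[-1,1]$ satisfies
\[
\E\bigl|\E[f(X)\mid Z]\bigr|\le\tfrac2\pi\arcsin\sqrt\eps .
\]
For odd functions and these rates, this proves the refined conjecture of \cite{KKM} on correlation distillation with erasures. An approximate version for functions of low influence is due to Mossel \cite{Mo}.

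\noindent{\bf 3.} The constant $\eps_0$ is effective, but we have not computed it. Whether \eqref{exact} holds for the remaining $\eps\in(\eps_0,1/2)$, and whether $5/9$ can be replaced by $2/\pi$ in \eqref{chow}, are left open.

\begin{thebibliography}{99}

\bibitem{BKS} I. Benjamini, G. Kalai and O. Schramm, Noise sensitivity of Boolean functions and applications to percolation, \emph{Publ. Math. IH\'ES} 90 (1999), 5--43.

\bibitem{BS} A. Biswas and P. Sarkar, On the ``majority is least stable'' conjecture, \emph{Inform. Process. Lett.} 179 (2023).

\bibitem{DDS} A. De, I. Diakonikolas and R. Servedio, A robust Khintchine inequality, and algorithms for computing optimal constants in Fourier analysis and high-dimensional geometry, \emph{SIAM J. Discrete Math.} 30 (2016).

\bibitem{Er} P. Erd\H os, On a lemma of Littlewood and Offord, \emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.

\bibitem{FW} X. Fang and T. Wang, A two-regime Khintchine inequality and an improved bound on the degree-1 Fourier weight for linear threshold functions, arXiv:2608.27908.

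\bibitem{Go} S. Gopi, \emph{Stability of linear threshold functions}, 2013.

\bibitem{GL} C. Gotsman and N. Linial, Spectral properties of threshold functions, \emph{Combinatorica} 14 (1994), 35--50.

\bibitem{Ha} U. Haagerup, The best constants in the Khintchine inequality, \emph{Studia Math.} 70 (1981), 231--283.

\bibitem{Ja} V. Jain, A counterexample to the ``majority is least stable'' conjecture, preprint, 2017.

\bibitem{KKM} P. Kamath, R. Kumar and P. Manurangsi, When majority fails: tight bounds for correlation distillation conjectures, arXiv:2604.06590.

\bibitem{KKMO} S. Khot, G. Kindler, E. Mossel and R. O'Donnell, Optimal inapproximability results for MAX-CUT and other 2-variable CSPs?, \emph{SIAM J. Comput.} 37 (2007), 319--357.

\bibitem{KKO} G. Kindler, N. Kirshner and R. O'Donnell, Gaussian noise sensitivity and Fourier tails, \emph{Israel J. Math.} 225 (2018).

\bibitem{Mo} E. Mossel, Gaussian bounds for noise correlation of functions, \emph{Geom. Funct. Anal.} 19 (2010), 1713--1756.

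\bibitem{Pe} Y. Peres, Noise stability of weighted majority, arXiv:math/0412377.

\bibitem{Yu} L. Yu, A sharp small-coefficient variant of Khintchine's inequality and the sharp $\pi/2$ theorem, arXiv:2608.29703.

\end{thebibliography}

\end{document}
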